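\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\N}{\mathbb{N}}
\newcommand{\wt}{\operatorname{wt}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{tA}{Theorem A}
\newtheorem*{tB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[MacMahon's formula for solid partitions and heaps]{A generalization of MacMahon's formula to solid partitions and minuscule heaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Vuleti\'c's $(q,t)$-analog of MacMahon's formula from plane partitions to solid partitions, with an additional free parameter for every row. This is a case of a hook product formula for order-reversing maps from a dominant minuscule heap, of any symmetrizable type, to Young's lattice. We also determine exactly which assignments of parameters to the hooks are allowed.
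\end{abstract}

\maketitle

\section{Introduction}

A Young diagram is a finite order ideal of $\N^2$, where $\N=\{0,1,\dots\}$. Its $b$th row consists of its cells $(a,b)$. A \emph{solid partition} is an array $\pi=(\pi(i,j))_{i,j\ge1}$ of Young diagrams, almost all empty, that decrease under inclusion as $i$ or $j$ grows. Let $\mathcal S(r,c)$ be the set of those with $\pi(i,j)=\emptyset$ whenever $i>r$ or $j>c$. The arrays in which no diagram has more than one row are the plane partitions, and they form a subset $\mathcal P(r,c)$.

Vuleti\'c \cite[Theorem A]{V} deformed MacMahon's formula to
\begin{equation}\label{vul}
\sum_{\pi\in\mathcal P(r,c)}F_\pi(q,t)z^{|\pi|}=\prod_{i=1}^r\prod_{j=1}^c\frac{(tz^{i+j-1};q)_\infty}{(z^{i+j-1};q)_\infty},
\end{equation}
where $F_\pi(q,t)$ is a product of the quantities
$$
f_0(n,m)=\prod_{l=0}^{n-1}\frac{1-q^lt^{m+1}}{1-q^{l+1}t^m}
$$
and their inverses. Adachi and Okada extended (\ref{vul}) to arbitrary shapes, and Okada also to shifted shapes; see \cite{O}. Okada conjectured a version for all $d$-complete posets, and Ishikawa \cite{I} proved it for birds and banners. A geometric form of these identities is studied in \cite{DS,DJ}. In all of them the entries of the array are integers.

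In this paper the entries are Young diagrams. Let $q_1,q_2$ be indeterminates and put $t=q_1q_2$. The factor $(tz;q)_\infty/(z;q)_\infty$ is replaced by
$$
G(z;y)=\exp\sum_{m\ge1}\frac{(1-t^m)(1-y^m)}{(1-q_1^m)(1-q_2^m)}\,\frac{z^m}{m},
$$
which reduces to it when $q_1=q$ and $y=q_2$.

We now describe the weights. For $p=(a,b)\in\mathbb Z^2$ put $\chi_p=q_1^aq_2^b$. Let
$$
S(X)=\frac{(X-q_1)(X-q_2)}{(X-1)(X-t)},\qquad
Y_\lambda(X)=\Big(1-\frac1X\Big)\prod_{p\in\lambda}S(X/\chi_p).
$$
For diagrams $\mu\subset\lambda$ set
$$
E(\lambda,\mu;w)=\prod_{p\in\lambda}\Big(1-\frac w{\chi_p}\Big)\prod_{p\in\mu}Y_\lambda(tw\chi_p),\qquad
f(\lambda,\mu;m)=E(\lambda,\mu;t^{-m-1}).
$$
Let $y_1,y_2,\dots$ be indeterminates, and let $y_k=0$ for $k\le0$. To a position $(i,j)$ of a solid partition $\pi$, with $\lambda=\pi(i,j)$, we attach
\begin{multline*}
F_\pi(i,j)=\prod_{p\in\lambda}\frac{\chi_p-y_{i-j+1}t^{j-1}}{\chi_p-y_{i-j}t^{j-1}}\\
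\times\prod_{m\ge0}\frac{f(\lambda,\pi(i+m+1,j+m);m)\,f(\lambda,\pi(i+m,j+m+1);m)}{f(\lambda,\pi(i+m,j+m);m)\,f(\lambda,\pi(i+m+1,j+m+1);m)},
\end{multline*}
and we put $F_\pi=\prod_{i,j}F_\pi(i,j)$. Almost all factors equal $1$. For example, a single box has weight $(1-t)(1-y_1)/((1-q_1)(1-q_2))$.

\begin{tA}(Solid partitions)
$$
\sum_{\pi\in\mathcal S(r,c)}F_\pi\prod_{i,j}z_{j-i}^{|\pi(i,j)|}=\prod_{i=1}^r\prod_{j=1}^cG(z_{1-i}z_{2-i}\cdots z_{j-1};\,y_i).
$$
In particular, if $y_i=y$ for all $i\ge1$, the sum over all solid partitions is
$$
\sum_\pi F_\pi z^{|\pi|}=\prod_{n\ge1}G(z^n;y)^n .
$$
\end{tA}

At $y=q_2$ only plane partitions have nonzero weight, and their weight is $F_\pi(q_1,t)$. Thus Theorem A contains (\ref{vul}).

The rectangle can be replaced by any \emph{dominant minuscule heap} $P$. In simply-laced type these are the $d$-complete posets \cite{P,St}. Every $x\in P$ has a hook monomial $z^{\beta_x}$ and a positive integer $d_x$, which is $1$ in simply-laced type. Given a parameter $y_x$ for each $x$, we define in Section \ref{heaps} a weight $F_\sigma$ and a monomial $z^{\wt\sigma}$ for every order-reversing map $\sigma$ from $P$ to Young diagrams. We also define there a local condition on $(y_x)$, called \emph{admissibility}, which every constant family satisfies. Let $G_d$ be $G$ with $q_1,q_2,y$ replaced by their $d$th powers.

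\begin{tB}(Minuscule heaps) For every dominant minuscule heap $P$ of symmetrizable type, the identity
$$
\sum_\sigma F_\sigma z^{\wt\sigma}=\prod_{x\in P}G_{d_x}(z^{\beta_x};y_x)
$$
holds if and only if $(y_x)$ is admissible.
\end{tB}

For the rectangle, a family is admissible exactly when it depends only on the row or only on the column. So, for these weights, the parameters in Theorem A cannot be refined to one for each hook. In simply-laced type, the specialization $y_x=q_2$ of Theorem B is the identity conjectured in \cite{O}. In type $B$ the theorem gives a formula for symmetric solid partitions.

The closest earlier formula for solid partitions is Nekrasov's ``magnificent four'' \cite{N1}, proved by Kool and Rennemo \cite{KR}. It has different weights and records only the size. Cao, Kool and Monavari \cite{CKM} conjectured a version with diagonals colored modulo $n$, and Liu \cite{L} treated its cohomological limit. The case of Theorem A with all $y_i$ equal is what that conjecture leads one to expect as $n\to\infty$. The independent row parameters, the general heaps and the converse have no counterpart there. We use none of these results.

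The functions $S$, $Y_\lambda$ and $E$ are, up to normalization, the usual ones of instanton counting \cite{N2}. The proof removes one minimal element of $P$ at a time, in the manner of the toggle description of RSK in \cite{NVW}. The parameters then change by a rule modeled on the braid group action of \cite{C}. Each step rests on a transformation of Kajihara--Noumi type (compare \cite{KaN,OS}), which we deduce from an identity of Ruijsenaars \cite{R} by placing its variables on a grid. Such specializations were used to produce solid partitions by Kimura and Noshita \cite{KiN}.

Section 2 contains the proof of Theorem B. In Section 3 we deduce Theorem A, recover the known $(q,t)$-weights and treat symmetric solid partitions.

\section{The generalized formula}

\subsection{Heaps and weights}\label{heaps}

Fix a symmetrizable Kac--Moody root system with simple roots $\alpha_i$ and simple reflections $s_i$. We call the indices \emph{colors}. Normalize the invariant form so that the numbers $d_i=(\alpha_i,\alpha_i)/2$ are positive integers. For $i\ne j$ put $d_{ij}=-(\alpha_i,\alpha_j)$ and $m_{ij}=d_{ij}/d_i\in\N$, so that $s_i\alpha_j=\alpha_j+m_{ij}\alpha_i$. The colors $i,j$ are \emph{adjacent} if $d_{ij}\neq0$.

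Let $s_{i_1}\cdots s_{i_N}$ be a reduced word. Suppose that some dominant integral weight $\Lambda$ satisfies
\begin{equation}\label{min}
\langle s_{i_{k+1}}\cdots s_{i_N}\Lambda,\alpha_{i_k}^\vee\rangle=1,\qquad 1\le k\le N .
\end{equation}
The corresponding \emph{dominant minuscule heap} $P$ has elements $p_1,\dots,p_N$ of colors $i_1,\dots,i_N$. Its order is generated by the relations $p_k<p_l$ for $k<l$ with $i_k,i_l$ equal or adjacent. The roots
$$
\beta_{p_k}=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}
$$
are positive, and no two are proportional. We write $z^{\sum n_i\alpha_i}=\prod z_i^{n_i}$. An element may stand for its color in the symbols $d_x,d_{xa},m_{xa},\alpha_x,h_x$.

An element $a$ whose color is adjacent to $i$ is a \emph{neighbor} of $i$, of multiplicity $m_{ia}$. Condition (\ref{min}) gives two facts. The neighbors of $i$ above the top element of color $i$ have total multiplicity at most $1$. The neighbors between two consecutive elements $x<x'$ of color $i$, which we call a \emph{gap}, have total multiplicity $2$. It follows that the two elements of a covering pair have adjacent colors. Hence every gap is of one of three kinds.
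\begin{enumerate}
\item[(a)] Two incomparable elements $a,a'$. Both cover $x$, and both are covered by $x'$.
\item[(b)] Two elements $a<a'$. Only $a$ covers $x$, and $x'$ covers only $a'$.
\item[(c)] One element $a=a'$ of multiplicity $2$. Only $a$ covers $x$, and $x'$ covers only $a$.
\end{enumerate}

Put $\tau=t^{-1/2}$ and $K=\mathbb C(q_1,\tau)$. We define $u_x\in K$ from the top of $P$ downwards. If $x$ is maximal, $u_x=1$. If $x$ lies directly below a gap of kind (c), then $u_x=\zeta\tau^{-2}u_{x'}$ with $\zeta^{d_x}=-1$. Otherwise $u_x=u_a/\tau$ for an element $a$ that covers $x$. By downward induction and the list above,
\begin{equation}\label{cover}
(u_a/\tau u_x)^{d_{xa}}=1\quad\text{whenever $a$ covers $x$.}
\end{equation}
So for $x<x'$ the ratio $u_{x'}/u_x$ is a root of unity times $\tau^l$ with $l\ge1$, and $l\ge2$ if the colors agree.

If the top element $x$ of color $i$ is maximal in $P$, we adjoin an auxiliary element $\hat x>x$ with $u_{\hat x}=\tau u_x$. It counts as a neighbor of $i$ of multiplicity $1$, and of no other color. Every color of $P$ then has exactly one neighbor above its top element.

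From now on $\sigma$ is an order-reversing map from $P$ to Young diagrams, with $\sigma(\hat x)=\emptyset$, and $\wt\sigma=\sum_x|\sigma(x)|\alpha_x$. The \emph{position} of a cell $p\in\sigma(x)$ is $u_x\chi_p$. A superscript $[d]$ on $S$, $Y_\lambda$ or $E$ means that $q_1$, $q_2$ and the argument are raised to the $d$th power.

A \emph{framing} is a family $h=(h_i)$ in which $h_i(X)$ is a rational function of $X^{d_i}$, over an extension of $K$, with no zero or pole in $K^\times$. Writing $E^{[d]}_{xx'}(w)=E^{[d]}(\sigma(x),\sigma(x');wu_{x'}/u_x)$, we define
\begin{equation}\label{weight}
F_\sigma=\prod_{x\in P}\prod_{p\in\sigma(x)}h_x(u_x\chi_p)\cdot
\frac{\prod_{x<a}E^{[d_{xa}]}_{xa}(\tau)}{\prod_{x\le x'}E^{[d_x]}_{xx'}(\tau^2)\ \prod_{x<x'}E^{[d_x]}_{xx'}(1)} .
\end{equation}
Here $a$ runs over the neighbors of the color of $x$, including auxiliary ones, and $x'$ has the same color as $x$. Let $Z(P,h)=\sum_\sigma F_\sigma z^{\wt\sigma}$.

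Finally, let $y_x$, $x\in P$, be transcendental over $K$ and not necessarily distinct, and put $\eta_x=y_xu_x$. The weights in Theorem B use the framing
\begin{equation}\label{framing}
h_i(X)=\frac{1-(\eta_x/X)^{d_i}}{\prod_{a<x}\big(1-(\tau\eta_a/X)^{d_{ia}}\big)},
\end{equation}
where $x$ is the lowest element of color $i$ and $a$ runs over neighbors of $i$. The family $(y_x)$ is \emph{admissible} if, for all consecutive $x<x'$ of a color $i$,
\begin{equation}\label{adm}
\prod_{a\text{ in the gap}}\big(1-(\tau\eta_a/X)^{d_{ia}}\big)=\big(1-(\tau^2\eta_x/X)^{d_i}\big)\big(1-(\eta_{x'}/X)^{d_i}\big).
\end{equation}
Constant families are admissible, by (\ref{cover}) and the sign chosen in case (c).

\subsection{Adding a cell}

We have $S(t/X)=S(X)$ and $S(0)=S(\infty)=1$. Induction on $|\lambda|$ shows that the zeros of $Y_\lambda$ are the $\chi_p$ with $p$ addable to $\lambda$, and that its nonzero poles are the $t\chi_p$ with $p$ removable. In particular $Y_\lambda(\chi_p)$ is finite and nonzero if $p\in\mathbb Z^2$ lies weakly below a cell of $\lambda$ in the product order. Hence, if $w$ is a root of unity times $\tau^l$ with $l\ge2$, all factors of $E(\lambda,\mu;w)$ are finite and nonzero. The same is therefore true of all factors in (\ref{weight}).

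For a color $i$ put
$$
\Psi_{i,\sigma}(X)=h_i(X)\,\frac{\prod_aY^{[d_{ia}]}_{\sigma(a)}(X/\tau u_a)}{\prod_xY^{[d_i]}_{\sigma(x)}(X/u_x)\,Y^{[d_i]}_{\sigma(x)}(tX/u_x)},
$$
where $a$ runs over the neighbors of $i$ and $x$ over the elements of color $i$.

\begin{lemma}\label{grow}
Suppose that $\sigma$ remains order-reversing when a cell of position $X_0$ is added at an element $x$ of color $i$. Then:
\begin{enumerate}
\item $F_\sigma$ is multiplied by the value of $\Psi_{i,\sigma}(X)/S^{[d_i]}(X/X_0)$ at $X=X_0$, which is finite and nonzero;
\item $\Psi_{i,\sigma}$ is divided by $S^{[d_i]}(X/X_0)S^{[d_i]}(X_0/X)$;
\item $\Psi_{j,\sigma}$ is multiplied by $S^{[d_{ij}]}(X/\tau X_0)$ if $j$ is adjacent to $i$, and is unchanged for the remaining colors $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (2) and (3) follow from $Y_{\lambda\cup p}(X)=Y_\lambda(X)S(X/\chi_p)$.

Adding $p$ to $\mu$ multiplies $E(\lambda,\mu;w)$ by $Y_\lambda(tw\chi_p)$. Adding $p$ to $\lambda$ multiplies it by
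$$
(1-w/\chi_p)\prod_{p'\in\mu}S(tw\chi_{p'}/\chi_p)=Y_\mu(\chi_p/w).
$$
So each element other than $x$, whether above or below $x$, contributes to the change of (\ref{weight}) exactly its factors in $\Psi_{i,\sigma}(X_0)$. For $E_{xx}(\tau^2)$, with $\lambda=\sigma(x)$, we add $p$ to the first argument and then to the second. This multiplies it by $Y_\lambda(t\chi_p)Y_{\lambda\cup p}(\chi_p)$, the value at $X_0$ of $Y_\lambda(tX/u_x)Y_\lambda(X/u_x)S(X/X_0)$. All these formulas hold equally with a superscript $[d]$. This proves (1).
\end{proof}

\subsection{A summation over order ideals}

The first lemma is the trigonometric case of an identity of Ruijsenaars \cite{R}. We recall its short proof.

\begin{lemma}\label{ruij}
For variables $X_1,\dots,X_n$ and $I\subset\{1,\dots,n\}$ let $\omega(I)=\prod_{a\in I,\,b\notin I}S(X_a/X_b)$. Then
$$
\sum_{|I|=k}\omega(I)=\sum_{|I|=n-k}\omega(I).
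$$
\end{lemma}

\begin{proof}
Let $\Delta_{n,k}$ be the difference of the two sides, and use induction on $n$. The case $n\le1$ is clear. The function $\Delta_{n,k}$ is symmetric and has at most simple poles, along $X_a=X_b$ and $X_a=tX_b$. Symmetry excludes the first kind. When $X_1=tX_2$ we have $S(X_a/X_2)=S(X_1/X_a)$. So the residue there is a multiple of $\Delta_{n-2,k-1}\prod_{a\ge3}S(X_1/X_a)$, which is zero. As a function of $X_1$, the difference is also bounded at $0$ and $\infty$. Hence it equals its value at $\infty$, which is $\Delta_{n-1,k}+\Delta_{n-1,k-1}=0$.
\end{proof}

\begin{lemma}\label{ideals}
Let $D$ be a disjoint union of finitely many skew Young diagrams, each with the product order. Give a cell $p$ of the $l$th diagram the position $X_p=v_l\chi_p$. Assume that $X_p/X_{p'}\notin\{1,q_1,q_2,t\}$ for cells of different diagrams. Put
$$
\omega(I)=\prod_{p\in I,\ p'\in D\setminus I}S(X_p/X_{p'}).
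$$
Then the sum of $\omega(I)$ over order ideals of size $k$ equals the sum over order ideals of size $|D|-k$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{ruij} to the variables $X_p(1+\varepsilon c_p)$, with distinct constants $c_p$, and let $\varepsilon\to0$. Fix a subset $I$, and call a pair $p'\notin I$, $p\in I$ in the same diagram a \emph{bad edge} if $p-p'$ is $(1,0)$ or $(0,1)$, and a \emph{bad diagonal} if $p-p'=(1,1)$. The order of vanishing of the term of $I$ is the number of bad edges minus the number of bad diagonals. An order ideal has neither, so its term tends to $\omega(I)$.

Suppose that $I$ is not an order ideal, so that there is a bad edge. The unit square of a bad diagonal has all four vertices in the diagram. Each of the two paths from $p'$ to $p$ along this square contains exactly one bad edge. Assign to the diagonal the bad edge on the path through $p'+(1,0)$. This assignment is injective. Now take a bad edge whose midpoint $(a,b)$ minimizes $a-b$. It is not assigned to any diagonal, since otherwise the other path of that square would contain a bad edge with smaller $a-b$. So there are more bad edges than bad diagonals, and the term tends to zero.
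\end{proof}

\subsection{Removing a minimal element}

Let $P'=P\setminus\{p_1\}$. This is again a dominant minuscule heap. Let $i$ be the color of $p_1$.

\begin{proposition}\label{step}
Let $h$ be a framing with $h_i(X)=1-(\eta/X)^{d_i}$, where $\eta$ is transcendental over $K$. Put
$$
h'_i(X)=\frac1{h_i(tX)},\qquad h'_j(X)=h_j(X)\big(1-(\tau\eta/X)^{d_{ij}}\big)\quad\text{for $j$ adjacent to $i$},
$$
and $h'_j=h_j$ for the other colors. Then
$$
Z(P,h)=G_{d_i}(z_i;\eta/u_{p_1})\cdot s_iZ(P',h'),
$$
where $s_i$ acts by $z^\beta\mapsto z^{s_i\beta}$.
\end{proposition}

We fix the values away from color $i$ and compare the remaining sums. Primes on $F$ and $\Psi$ refer to $(P',h')$.

Let $p_1=x_1<\dots<x_n$ be the elements of color $i$, and write $u_k=u_{x_k}$. Let $\rho$ be an order-reversing map on the other elements of $P$. For $k<n$ let $a_k,a'_k$ form the gap above $x_k$, and let $a_n$ be the neighbor above $x_n$. These are all the neighbors of $i$, since $x_1$ is minimal. Put
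$$
\mu_k=\rho(a_k)\cup\rho(a'_k),\qquad\nu_{k+1}=\rho(a_k)\cap\rho(a'_k),\qquad\mu_n=\rho(a_n).
$$
Then $\mu_1\supset\nu_2\supset\mu_2\supset\dots\supset\nu_n\supset\mu_n$. The extensions of $\rho$ to $P'$ are given by the conditions $\mu_k\subset\sigma(x_k)\subset\nu_k$ for $k\ge2$. For extensions to $P$ one also chooses $\sigma(x_1)\supset\mu_1$.

Let $\sigma_-$ be the smallest extension to $P$, and $\sigma_+$ the largest extension to $P'$. Since $\sum|\mu_k|+\sum|\nu_k|=\sum_am_{ia}|\rho(a)|$, we have
\begin{equation}\label{wts}
s_i\wt\sigma_+=\wt\sigma_- .
\end{equation}

We also have
\begin{equation}\label{key}
\prod_aY^{[d_{ia}]}_{\rho(a)}(X/\tau u_a)=\prod_{k\ge1}Y^{[d_i]}_{\mu_k}(tX/u_k)\prod_{k\ge2}Y^{[d_i]}_{\nu_k}(X/u_k).
\end{equation}
This is checked one gap at a time using (\ref{cover}). In case (a) one uses $Y_\lambda Y_{\lambda'}=Y_{\lambda\cup\lambda'}Y_{\lambda\cap\lambda'}$. Case (b) and the factor of $a_n$ are immediate. In case (c) one uses $Y^{[2d]}_\lambda(X)=Y^{[d]}_\lambda(X)Y^{[d]}_\lambda(\zeta X)$ for $\zeta^d=-1$.

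Define
$$
\varphi(X)=h_i(X)\prod_{k\ge2}Y^{[d_i]}_{\nu_k}(X/u_k)\Big/\prod_{k\ge1}Y^{[d_i]}_{\mu_k}(X/u_k).
$$
From (\ref{key}) and the definition of $h'$ we obtain
\begin{equation}\label{psi}
\begin{gathered}
\Psi_{i,\sigma_-}(X)=\varphi(X),\qquad\Psi'_{i,\sigma_+}(X)=1/\varphi(tX),\\
\Psi'_{j,\sigma_+}(X)=\Psi_{j,\sigma_-}(X)\prod_\xi\varphi(\xi X/\tau)\qquad\text{for $j$ adjacent to $i$}.
\end{gathered}
\end{equation}
Here $\xi$ runs over the $d_{ij}$th roots of unity modulo the $d_i$th roots of unity. The formula for $\Psi'_i$ is needed only when $n\ge2$.

\begin{lemma}\label{base}
$F_{\sigma_-}=F'_{\sigma_+}$.
\end{lemma}

\begin{proof}
Both sides are $1$ when $\rho$ is empty. Add to $\rho$ a cell $p$, of position $X_0$, at an element $a$ of color $j$. We show that both sides are multiplied by the same factor. If $j$ is not adjacent to $i$, this is immediate from Lemma \ref{grow}.

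Otherwise $a$ is $a_k$ or $a'_k$. If $m_{ij}=1$, exactly one of $\mu_k,\nu_{k+1}$ gains the cell $p$. If $m_{ij}=2$, both do. Write $S_i,S_j,S_{ij}$ for $S^{[d]}(X/X_0)$ with $d=d_i,d_j,d_{ij}$, and write $\Psi_j=\Psi_{j,\sigma_-}$. All functions below refer to $\rho$ before the addition.

If $\mu_k$ gains $p$, then $a$ covers $x_k$. The new cell at $x_k$ has position $\xi X_0/\tau$ with $\xi^{d_{ij}}=1$. We add it to $\sigma_-$ first, and then the cell at $a$. By Lemma \ref{grow}, $F_{\sigma_-}$ is multiplied by the value at $X_0$ of
$$
\frac{\Psi_j(X)}{S_j}\cdot\Big[\varphi(\xi X/\tau)\frac{S_{ij}}{S_i}\Big],
$$
where the bracket is omitted if $\mu_k$ does not change.

If $\nu_{k+1}$ gains $p$, then $x_{k+1}$ covers $a$. The new cell at $x_{k+1}$ has position $\xi'\tau X_0$ with $\xi'^{\,d_{ij}}=1$. We add it to $\sigma_+$ after the cell at $a$. Then $F'_{\sigma_+}$ is multiplied by the value at $X_0$ of
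$$
\frac{\Psi'_{j,\sigma_+}(X)}{S_j}\cdot\Big[\frac1{\varphi(\xi'X/\tau)}\frac{S_{ij}}{S_i}\Big],
$$
where the bracket is omitted if $\nu_{k+1}$ does not change. In both computations the intermediate map is order-reversing.

If $m_{ij}=1$, then $S_{ij}=S_i$ and exactly one bracket is present. If $m_{ij}=2$, both are present and $(\xi'/\xi)^{d_i}=-1$. In each case the two rational functions agree by (\ref{psi}).
\end{proof}

Let $D$ be the disjoint union of the skew diagrams $\nu_k\setminus\mu_k$, $k\ge2$, and let $D_\infty$ be the disjoint union of $D$ and $\N^2\setminus\mu_1$. The extensions of $\rho$ to $P$ are the maps $\sigma_-\cup I$, where $I$ is a finite order ideal of $D_\infty$. The extensions to $P'$ are the maps $\sigma_+\setminus J$, where $J$ is a filter of $D$. Put
$$
\omega_+(I)=F_{\sigma_-\cup I}/F_{\sigma_-},\qquad\omega_-(J)=F'_{\sigma_+\setminus J}/F'_{\sigma_+}.
$$

\begin{lemma}\label{local}
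With $y=\eta/u_1$,
$$
\sum_I\omega_+(I)z^{|I|}=G_{d_i}(z;y)\sum_J\omega_-(J)z^{|J|}.
$$
\end{lemma}

\begin{proof}
Only the $d_i$th powers of the parameters occur, so we may assume $d_i=1$. After rescaling $X$ we may also assume $u_1=1$. Let $X_p$ denote the position of $p\in D_\infty$.

Positions in different pieces satisfy the hypothesis of Lemma \ref{ideals}. Indeed, let $p$ and $p'$ lie in the pieces $k<l$. The ratio $u_l/u_k$ is a root of unity times $\tau^e$ with $e\ge2$. If $(X_p/X_{p'})^{\pm1}$ were in $\{1,q_1,q_2,t\}$, we would get $p\le p'$ in $\N^2$. This is impossible because $p'\in\nu_l\subset\mu_k$ and $p\notin\mu_k$.

By Lemma \ref{grow} and (\ref{psi}), adding $p$ to $I$, respectively to $J$, multiplies $\omega_+$, respectively $\omega_-$, by the value at $X=X_p$ of
\begin{equation}\label{rec}
\begin{gathered}
\frac{\varphi(X)}{S(X/X_p)\prod_{p'\in I}S(X/X_{p'})S(X_{p'}/X)},\\
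\text{respectively}\quad\frac{\varphi(tX)}{S(X_p/X)\prod_{p'\in J}S(X/X_{p'})S(X_{p'}/X)},
\end{gathered}
\end{equation}
where now
$$
\varphi(X)=\frac{1-y/X}{Y_{\mu_1}(X)}\prod_{p\in D}S(X/X_p).
$$
Thus $\omega_\pm$ are polynomials in $y$. It is enough to compare the coefficients of $z^k$ when $y=q_2^B$, for all large integers $B$. We may take $q_1$ and $\tau$ to be generic complex numbers with $|q_1|<1$.

The product over a segment of a row telescopes:
\begin{equation}\label{row}
\prod_{a=0}^{A-1}S(X/vq_1^a)=\frac{1-q_2v/X}{1-v/X}\cdot\frac{1-e/X}{1-q_2e/X},\qquad e=vq_1^A .
\end{equation}
Let $D_B$ consist of $D$ and the cells $(a,b)\notin\mu_1$ with $b<B$. For large $B$ it contains all order ideals of $D_\infty$ of size at most $k$. By (\ref{row}), $\varphi(X)=\prod_{p\in D_B}S(X/X_p)$, and the product converges absolutely. Now (\ref{rec}) gives
$$
\omega_+(I)=\prod_{p\in I,\ p'\in D_B\setminus I}S(X_p/X_{p'}),\qquad
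\omega_-(J)=\prod_{p\in D_B\setminus J,\ p'\in J}S(X_p/X_{p'}).
$$

Cut $D_B$ down to a finite set by keeping, in row $b$ of the infinite piece, the cells with $a<(B-b)A$. Apply Lemma \ref{ideals} to this set and let $A\to\infty$. The sum over order ideals of size $k$ tends to $\sum_{|I|=k}\omega_+(I)$.

The other sum runs over complements of filters of size $k$. For large $A$ such a filter consists of a filter $J$ of $D$ and the last $n_b$ cells of row $b$, for $0\le b<B$. We group the factors $S(X_p/X_{p'})$ by the cell $p'$ of the filter. The cells $p'\in J$ together give $\omega_-(J)$ in the limit.

Let $p'$ be the $l$th of the $n_b$ last cells of row $b$, counted from the left. Then $X_{p'}\to0$, so the factors with $p\in D$ tend to $1$. For the remaining part of a row $b'$, use (\ref{row}) with $X=tX_{p'}$. The first fraction tends to $q_2$. The second tends to $1$ if $b'<b$ and to $q_2^{-1}$ if $b'>b$. If $b'=b$, then $e/X=q_1^{-l}q_2^{-1}$, and the row contributes $(1-q_1^{l-1}t)/(1-q_1^l)$ in the limit.

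The limiting weight of the filter is therefore
$$
\omega_-(J)\prod_{b=0}^{B-1}q_2^{\,bn_b}\frac{(t;q_1)_{n_b}}{(q_1;q_1)_{n_b}} .
$$
By the $q$-binomial theorem, summation over the $n_b$ with the factor $z^{\sum n_b}$ gives
$$
\prod_{b=0}^{B-1}\frac{(tq_2^bz;q_1)_\infty}{(q_2^bz;q_1)_\infty}=G(z;q_2^B).
$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
By (\ref{wts}), $s_i\wt(\sigma_+\setminus J)=\wt\sigma_-+|J|\alpha_i$. Multiply the identity of Lemma \ref{local}, with $z=z_i$, by $F_{\sigma_-}z^{\wt\sigma_-}$. Then use Lemma \ref{base} and sum over $\rho$.
\end{proof}

\subsection{Final step}\label{final}

\begin{proof}[Proof of Theorem B]
Start with the framing (\ref{framing}). Suppose that Proposition \ref{step} has been applied to $p_1,\dots,p_{k-1}$, with $\eta=\eta_{p_l}$ at the $l$th step. Let $i$ be the color of $p_k$, and consider the current function $h_i$.

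If $p_k$ is the lowest element of its color, the earlier steps have cancelled the denominator of (\ref{framing}). So $h_i=1-(\eta_{p_k}/X)^{d_i}$. Otherwise let $x$ be the preceding element of color $i$. Then
\begin{equation}\label{cur}
h_i(X)=\frac{\prod_{a\text{ in the gap}}\big(1-(\tau\eta_a/X)^{d_{ia}}\big)}{1-(\tau^2\eta_x/X)^{d_i}} .
\end{equation}
This equals $1-(\eta_{p_k}/X)^{d_i}$ exactly when (\ref{adm}) holds for this gap. Hence for an admissible family all $N$ steps apply, and they give the product formula. In that case the framing at each stage is (\ref{framing}) for the remaining heap.

Conversely, suppose that the product formula holds, and let $p_k$ be the first element for which (\ref{adm}) fails in the gap below it. Apply the first $k-1$ steps, cancel the resulting factors and undo the reflections. This gives the product formula for $\{p_k,\dots,p_N\}$ with the current framing.

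Now set $z_j=0$ for $j\ne i$. On the left only maps supported on $p_k$ remain, and on the right only the factor of $p_k$ remains. As before we may assume $d_i=1$ and $u_{p_k}=1$. With $y=y_{p_k}$ we get
$$
\sum_\lambda w_\lambda\prod_{p\in\lambda}h_i(\chi_p)\,z_i^{|\lambda|}=G(z_i;y),
$$
where $w_\lambda\in K^\times$ does not depend on the framing. By Lemma \ref{local} with $\rho$ empty, the same identity holds with $g(X)=1-y/X$ in place of $h_i$.

The coefficient of $z_i$ gives $h_i(1)=g(1)\ne0$. By (\ref{cur}),
$$
h_i(X)-g(X)=\frac{\kappa(X-1)}{X(X-C)},
$$
where $\kappa$ is a constant and $C=\tau^2\eta_x$ is transcendental over $K$. Let $\lambda_1=\{(0,0),(1,0)\}$ and $\lambda_2=\{(0,0),(0,1)\}$. The coefficient of $z_i^2$ gives
$$
\kappa\left(\frac{w_{\lambda_1}(q_1-1)}{q_1(q_1-C)}+\frac{w_{\lambda_2}(q_2-1)}{q_2(q_2-C)}\right)=0 .
$$
The bracket is a nonzero rational function of $C$ over $K$, so it does not vanish. Thus $\kappa=0$ and $h_i=g$. This contradicts the failure of (\ref{adm}).
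\end{proof}

\section{Special cases}

\subsection{Solid partitions}\label{solid}

\begin{proof}[Proof of Theorem A]
The rectangle $\{1,\dots,r\}\times\{1,\dots,c\}$, with the product order and with $(i,j)$ colored $j-i$, is a dominant minuscule heap of type $A$. Its roots are $\beta_{(i,j)}=\alpha_{1-i}+\dots+\alpha_{j-1}$. After a common rescaling, which does not affect the weights, $u_{(i,j)}=\tau^{i+j-2}$. All gaps are of kind (a), and (\ref{adm}) is the equality of multisets
\begin{equation}\label{square}
\{y_{(i,j)},y_{(i+1,j+1)}\}=\{y_{(i,j+1)},y_{(i+1,j)}\}.
\end{equation}
So $y_{(i,j)}=y_i$ is admissible. It remains to identify (\ref{weight}) with $F_\pi$.

The framing is $h_k=1$ for $k>0$, and
$$
h_{-k}(X)=\frac{1-y_{k+1}\tau^k/X}{1-y_k\tau^k/X}\qquad\text{for }k\ge0 .
$$
At $X=u_{(i,j)}\chi_p$ this gives the first product in $F_\pi(i,j)$.

Let $\lambda=\pi(i,j)$. The neighbors above $(i,j)$ are $(i+m+1,j+m)$ and $(i+m,j+m+1)$, and each contributes $f(\lambda,\cdot\,;m)$. The element $(i+m,j+m)$ contributes $f(\lambda,\cdot\,;m)^{-1}$, and also $f(\lambda,\cdot\,;m-1)^{-1}$ if $m\ge1$. These are the factors of the second product in $F_\pi(i,j)$ that come from inside the rectangle.

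Let $(i+M,j+M)$ be the last element of the diagonal. The factors from outside the rectangle cancel, unless this element is $(r,c)$. In that case one factor $f(\lambda,\emptyset;M)$ is left, and it is the contribution of the auxiliary element. So the weights agree and Theorem B applies. The second formula follows by setting all $z_k=z$ and letting $r,c\to\infty$.
\end{proof}

\begin{remark}
Adding the relations (\ref{square}) gives the same relation for any two rows and any two columns. Suppose that $y_{(i,j)}\ne y_{(i',j)}$ for some $i,i',j$. Then this relation forces row $i$ to be constant, and hence every row to be constant. So an admissible family on a rectangle depends only on the row or only on the column.
\end{remark}

\subsection{Macdonald's case}

Let $P$ be a connected $d$-complete poset, so that all $d_x$ equal $1$. The $z^{\beta_x}$ are then its hook monomials \cite{NO}. For $x<x'$ we have $u_{x'}/u_x=\tau^l$, where $l$ is the difference of ranks. This difference is odd, $l=2m+1$, for adjacent colors, and even, $l=2e$, for equal colors. Okada's weight \cite[Section 4]{O} of an integer-valued order-reversing map is
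$$
W_\sigma=\frac{\prod_{x<a}f_0(\sigma(x)-\sigma(a),m)}{\prod_{x<x'}f_0(\sigma(x)-\sigma(x'),e)\,f_0(\sigma(x)-\sigma(x'),e-1)},
$$
with the same ranges as in (\ref{weight}). For a rectangle, the regrouping in Section \ref{solid} turns $W_\sigma$ into the weight $F_\pi(q,t)$ of \cite{V}.

\begin{proposition}\label{mac}
Let $y_x=y$ for all $x$. Then $F_\sigma$ is a polynomial in $y$. It vanishes at $y=\chi_p$ if some $\sigma(x)$ contains $p$. If every $\sigma(x)$ has at most one row and is identified with its size, then $F_\sigma=W_\sigma$ at $y=q_2$, with $q=q_1$.
\end{proposition}

\begin{proof}
For an order ideal $J$ of $P$ let $H_J(y)=\prod_{x\in J}h_x(u_x)$. The part of $F_\sigma$ that depends on $y$ is $\prod_pH_{J_p}(y/\chi_p)$, where $J_p=\{x:p\in\sigma(x)\}$. So the first two claims follow once we show that $H_J$ is a polynomial, divisible by $1-y$ when $J\ne\emptyset$.

Use induction on $|P|$. Take the map equal to a single cell on $J$ and empty elsewhere, and let $\rho$ be its restriction away from the color of $p_1$. Then $\sigma_-$ and $\sigma_+$ correspond to order ideals $J_-\subset J$ of $P$ and $J_+$ of $P'$. By Lemma \ref{base} and Section \ref{final}, $H_{J_-}$ is a constant multiple of the function $H_{J_+}$ of $P'$. Moreover,
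$$
H_J=H_{J_-}\prod_{x_k\in J\setminus J_-}(1-yu_1/u_k).
$$
So $H_J$ is a polynomial. If $J\ne\emptyset$, then either $J_+\ne\emptyset$, or $J=\{p_1\}$ and $H_J=1-y$. This gives the divisibility.

For the last claim, a row $\lambda$ of length $n$ has
$$
Y_\lambda(X)=(1-q_2/X)R(q^n/X),\qquad R(w)=\frac{1-w}{1-wt/q}.
$$
The factors of the form $1-q_2/X$ in $\Psi_{i,\sigma}$ cancel $h_i$, by (\ref{adm}) and (\ref{framing}). Also
$$
R(t^mq^n)=\frac{f_0(n-1,m)}{f_0(n,m)},\qquad R(t^{-m-1}q^{-n})=\frac qt\,\frac{f_0(n+1,m)}{f_0(n,m)} .
$$
Increase $\sigma(x)$ by one and apply Lemma \ref{grow}. By the first formula, the elements below $x$ change $F_\sigma$ exactly as they change $W_\sigma$. By the second, so do the elements above $x$, up to a power of $q/t$. Above $x$ there is one more factor $R$ in the numerator of $\Psi_{i,\sigma}$ than in the denominator, so this power is $q/t$. Finally, $x$ itself contributes
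$$
\frac{1-t}{1-q}\cdot\frac1{R(1/t)}=\frac tq .
$$
Hence $F_\sigma$ and $W_\sigma$ satisfy the same recurrence. Both equal $1$ at the zero map.
\end{proof}

Taking $y=q_2^n$ bounds one more coordinate.

\begin{corollary}
For $y=q_2^n$, summing over the maps $\sigma$ whose diagrams have at most $n$ rows, we have
$$
\sum_\sigma F_\sigma z^{\wt\sigma}=\prod_{x\in P}\prod_{b=0}^{n-1}\frac{(tq_2^bz^{\beta_x};q_1)_\infty}{(q_2^bz^{\beta_x};q_1)_\infty}.
$$
\end{corollary}

The case $n=1$ is the identity of \cite[Conjecture 4.4]{O}. For a rectangle, with all $z_k=z$, it is (\ref{vul}).

\subsection{Symmetric solid partitions}

A solid partition with $\pi(i,j)=\pi(j,i)$ is determined by its restriction $\sigma$ to $i\le j$. The triangle $\{1\le i\le j\le r\}$, colored by $j-i$, is a dominant minuscule heap of type $B_r$, with $d_0=1$ and $d_k=2$ for $k\ge1$. Put $w_j=z_0z_1\cdots z_{j-1}$. The hook monomials are the $w_j$, for which $d=1$, and the $w_iw_j$ with $i<j$, for which $d=2$. Theorem B with a constant family gives the following.

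\begin{corollary}
With the weights (\ref{weight}) of the triangle, the sum over the symmetric elements of $\mathcal S(r,r)$ is
$$
\sum_\sigma F_\sigma\prod_{i\le j}z_{j-i}^{|\sigma(i,j)|}=\prod_{j=1}^rG(w_j;y)\prod_{1\le i<j\le r}G_2(w_iw_j;y).
$$
\end{corollary}

At $y=q_2$ the right-hand side becomes, after $t\mapsto-t$, the product in Kawanaka's identity for Macdonald polynomials, which was proved in \cite{LSW}.

\end{document}
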